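\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\al}{\widetilde{\alpha}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Def}{Def}

\title{Sharp smoothing theorems for Fano and Calabi-Yau varieties with isolated complete intersection singularities}
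\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen the smoothing theorems of Friedman-Laza and Tenie for varieties with isolated $1$-irrational singularities. For Calabi-Yau varieties with hypersurface singularities, we remove the Du Bois hypothesis and show that the topological condition is needed only at weighted homogeneous points of minimal exponent $2$. For complete intersection singularities, we give a numerical criterion in terms of the log canonical threshold of the maximal ideal. It covers all $1$-irrational singularities of dimension at most $4$. Examples show that the bound $2$ on the minimal exponent is optimal for both Fano and Calabi-Yau varieties, and that the bound $4$ on the dimension is optimal for Calabi-Yau varieties.
\end{abstract}

\maketitle

\section*{Introduction}

A Fano threefold with Gorenstein terminal singularities is smoothable \cite{N97}. A Calabi-Yau threefold with isolated rational hypersurface singularities deforms to one with only ordinary double points \cite{NS}, and smoothing these is a topological question \cite{F86}, \cite{N02}. Friedman and Laza \cite{FL} discovered that, in dimension $n\ge 3$, the useful hypothesis is that the singularities be \textsl{$1$-irrational}, i.e.\ not $1$-rational. A hypersurface singularity with minimal exponent $\al$ is $1$-irrational if and only if $\al\le 2$. It is $1$-Du Bois if and only if $\al\ge 2$, and it is called \textsl{$1$-liminal} if $\al=2$.

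Throughout, $Y$ is a compact variety of dimension $n\geq 3$ with isolated local complete intersection (lci) singularities, $V$ is its smooth locus, and $L_x$ is the link of a singular point $x$. The topological condition in the Calabi-Yau case is:
\[
(\mathrm{T}_x)\qquad \Gr_F^{n-1}H^n(V)\to \Gr_F^{n-1}H^n(L_x)\ \text{ is surjective.}
\]
Imposed at all $1$-liminal points, this is the cohomological form of the linear relation in \cite[Theorem 5.8]{FL}.

The main results of \cite{FL}, Corollary 4.11 and Theorem 5.8, concern rational hypersurface singularities and carry further technical hypotheses. Tenie \cite{T} removed these hypotheses, using Friedman's unobstructedness theorem \cite{F25}, and obtained the following form.

\begin{theorem}[Friedman-Laza, Tenie]\label{known}
Suppose that $Y$ has Du Bois hypersurface singularities with $\al\le 2$. If $Y$ is Fano, it is smoothable. If $Y$ is Calabi-Yau and $(\mathrm{T}_x)$ holds at every point with $\al=2$, it is smoothable.
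\end{theorem}

The first open problem in \cite{FL} asks for an extension to lci singularities. Tenie gives one for Du Bois singularities satisfying auxiliary local conditions $(\star_1)$, $(\star_2)$, and shows by a Calabi-Yau example that some further condition is needed. She also proves that, without these conditions, $Y$ deforms to a variety with $1$-rational singularities in the Fano case and $1$-Du Bois singularities in the Calabi-Yau case. Imagi \cite{I} has analogues of the last statement outside the lci setting.

Our goal is to weaken the hypotheses of Theorem~\ref{known} and to find out how far this can go. We start with hypersurface singularities.

\begin{theorem}\label{hyp}
Let $Y$ be a Calabi-Yau variety with hypersurface singularities satisfying $\al\le 2$, not necessarily Du Bois. If $(\mathrm{T}_x)$ holds at every point which has $\al=2$ and is weighted homogeneous, then $Y$ is smoothable.
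\end{theorem}

In particular, a $1$-liminal point which is not weighted homogeneous never obstructs smoothing. This is invisible in dimension $3$, where every $1$-liminal point is an ordinary double point.

To state the lci version, write a singularity $(X,x)$ as $f_1=\dots=f_r=0$ in $\C^{n+r}$, with all $f_i$ of order at least $2$. Let $\ord X$ be the least order of an $f_i$. Let $\lct(\m)$ be the log canonical threshold on $X$ of the maximal ideal, taken to be $0$ if $X$ is not rational. Given positive integer weights $a_j$ for the coordinates, let $f_i^0$ be the lowest weight part of $f_i$, let $d_i$ be its weight, and put
\[
N=\sum_j a_j-\sum_i d_i .
\]
We call $X$ \textsl{semi-weighted homogeneous} if, for some such choices, the $f_i^0$ define an isolated complete intersection singularity.

\begin{theorem}\label{main}
Suppose that each singular point of $Y$ satisfies one of the following:
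\begin{enumerate}
\item[\rm(a)] It is a hypersurface singularity and $\al\le 2$.
\item[\rm(b)] $\lct(\m)\le \ord X$.
\item[\rm(c)] It is semi-weighted homogeneous, the $f_i^0$ of non-maximal weight define an isolated singularity (or there are none), and $N\le \max_i d_i$.
\end{enumerate}
If $Y$ is Fano, it is smoothable. If $Y$ is Calabi-Yau, it is smoothable provided that $(\mathrm{T}_x)$ holds at those points where the relevant inequality is an equality. In case {\rm(a)}, $(\mathrm{T}_x)$ is needed only if the point is also weighted homogeneous.
\end{theorem}

This contains Theorem~\ref{hyp}. The inequality in (c) says exactly that the point is $1$-irrational (Corollary~\ref{swhcor}), so (c) covers the $1$-irrational cones over general complete intersections. In the Fano case the new content is (b) and (c), since the Du Bois property is then automatic \cite{BHN}. We shall see that $\lct(\m)\le \max(n-r,0)$, which leads to the following.

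\begin{corollary}\label{low}
\begin{enumerate}
\item[\rm(i)] Suppose that all singularities of $Y$ are $1$-irrational, and that either $n\le 4$ or all of them have $r\ge n-2$. If $Y$ is Fano, or is Calabi-Yau and satisfies $(\mathrm{T}_x)$ for all $x$, then $Y$ is smoothable.
\item[\rm(ii)] A Calabi-Yau threefold with arbitrary isolated lci singularities is smoothable if and only if $H_3(L_x)\to H_3(V)$ is nonzero for every ordinary double point $x$.
\end{enumerate}
\end{corollary}

Part (ii) is due to Namikawa \cite{N02} for terminal singularities. The next theorem shows that these results are sharp in several respects.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item[\rm(i)] For every $\varepsilon>0$ there are a non-smoothable Fano variety and a non-smoothable Calabi-Yau variety, each with a single singular point, which is a hypersurface singularity with $2<\al<2+\varepsilon$.
\item[\rm(ii)] For $n=5$, $n=7$ and every $n\ge 9$ there is a non-smoothable Calabi-Yau $n$-fold whose only singular point $x$ is rational, lci and not $1$-Du Bois. For $n=5$ it satisfies $(\mathrm{T}_x)$.
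\item[\rm(iii)] For every $n\ge 9$ there is a non-smoothable Fano $n$-fold whose only singular point is rational, lci and $1$-irrational.
\item[\rm(iv)] There is a smoothable Calabi-Yau fivefold with a single singular point $x$, a $1$-liminal hypersurface singularity, for which $(\mathrm{T}_x)$ fails.
\end{enumerate}
\end{theorem}

As noted above, the first example of the kind in (ii) is Tenie's. The role of (ii) here is to show that the Calabi-Yau part of Corollary~\ref{low}(i) fails in dimension $5$.

\subsection*{Summary and Outlook}
The constant $2$ in Theorem~\ref{hyp} and in Theorem~\ref{main}(a) cannot be increased. The Calabi-Yau theorem with $(\mathrm{T}_x)$ imposed at every point extends to all $1$-irrational lci singularities through dimension $4$, and fails in dimension $5$. The necessity statement of Corollary~\ref{low}(ii) also fails in dimension $5$. The following questions are not settled here.
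\begin{enumerate}
\item Can $(\mathrm{T}_x)$ be dropped from Theorem~\ref{hyp} altogether when $n\ge 4$?
\item Are there examples as in Theorem~\ref{sharp}(ii) for $n=6,8$, or as in (iii) for $5\le n\le 8$?
\item For $n=4$, is $(\mathrm{T}_x)$ needed at points with $r=\lct(\m)=2$ which are not $1$-Du Bois?
\end{enumerate}

\subsection*{Structure of the paper}
Section~\ref{S1} recasts the strategy of \cite{NS} and \cite{FL} in dual form. Section~\ref{S2} contains the two main local results, and Section~\ref{S3} treats semi-weighted homogeneous singularities. Sections~\ref{S4} and \ref{S5} prove the smoothing theorems. Section~\ref{S6} proves Theorem~\ref{sharp}.

\subsection*{Notations and Conventions}
We call $Y$ \textsl{Fano} if $\omega_Y^{-1}$ is ample. We call it \textsl{Calabi-Yau} if $\omega_Y\cong\cO_Y$, $H^1(Y;\cO_Y)=0$, and some resolution satisfies the $\partial\bar\partial$-lemma. Its singular set is $Z$, and $L=\bigcup_{x\in Z}L_x$. For a singular germ $(X,x)$, $X$ is a contractible Stein representative, $U=X-\{x\}$, and $z_1,\dots,z_{n+r}$ are the coordinates. By $\pi\colon\hX\to X$ or $\pi\colon\hY\to Y$ we mean a log resolution, an isomorphism over the smooth locus, with reduced exceptional divisor $E$. Singular cohomology has complex coefficients.

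\section{Preliminaries}\label{S1}

\subsection{Hodge theory of singularities}
We use Steenbrink's vanishing theorem \cite{St}. For $p+q>n$ it gives $H^q(\hX;\Omega^p_{\hX}(\log E)(-E))=0$, and also $H^q(\hY;\Omega^p_{\hY}(\log E)(-E)\otimes\pi^*\cL)=0$ if $\cL$ is ample on $Y$. For $(p,q)=(n-1,2)$, the dual statements are
\begin{equation}\label{van}
H^{n-2}_E(\hX;\Omega^1_{\hX}(\log E))=0,\qquad H^{n-2}(\hY;\Omega^1_{\hY}(\log E)\otimes\pi^*\cL^{-1})=0 .
\end{equation}

The following facts are standard; see \cite{PS}, \cite[\S2]{FL2} and \cite[\S2.1]{F25}. The complexes
\[
\Omega^\bullet_{\hY}(\log E),\qquad \Omega^\bullet_{\hY}(\log E)(-E),\qquad \Omega^\bullet_{\hY}(\log E)|E
\]
compute the cohomology of $V$, $(Y,Z)$ and $L$ respectively, with their Hodge filtrations. Their spectral sequences degenerate at $E_1$. The weights of $H^{n-1}(V)$ are at least $n-1$, those of $H^{n-1}(L)$ are at most $n-1$, and $H^{n-2}(L)=0$. Under Poincar\'e duality on $L$, the images of $H^{n-1}(V)$ and $H^n(V)$ are annihilators of each other, and $\Gr^1_FH^{n-1}(L)$ is dual to $\Gr_F^{n-1}H^n(L)$. Finally, K\"ahler $1$-forms on $Y$ pull back to sections of $\Omega^1_{\hY}(\log E)(-E)$.

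\subsection{Deformation theory preliminaries}
The conormal sequence
\begin{equation}\label{conormal}
0\to\cO_X^r\to\cO_X^{n+r}\to\Omega^1_X\to 0
\end{equation}
shows that $\Omega^1_X$ has depth at least $n-1$, and that
\[
D:=H^{n-2}(U;\Omega^1_U)=H^{n-1}_x(\Omega^1_X)=\Ker\{H^n_x(\cO_X)^r\to H^n_x(\cO_X)^{n+r}\}.
\]
Fix a generator $\omega$ of $\omega_X$. By local duality, $D$ is dual to $T^1_{X,x}$, the cokernel of the Jacobian map $\cO_X^{n+r}\to\cO_X^r$. In terms of the identification $T^1_{X,x}\cong H^1(U;T_U)\cong H^1(U;\Omega^{n-1}_U)$, the pairing is cup product followed by the residue map.

Let $\sigma$ generate the socle of $H^n_x(\cO_X)$. Let $\eta_k\in D$ be the element with $\sigma$ in position $k$ and $0$ elsewhere. Up to a constant, $\eta_k$ is the functional $(g_1,\dots,g_r)\mapsto g_k(x)$. The $\eta_k$ form a basis of the socle $S$ of $D$. Next put
\[
D_0=H^{n-2}(\hX;\Omega^1_{\hX}(\log E)),\qquad D_1=H^{n-2}(\hX;\Omega^1_{\hX}(\log E)(-E)).
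\]
These modules do not depend on the resolution. By \eqref{van}, $D_0$ injects into $D$. Since $H^{n-2}(L_x)=0$, there is an exact sequence
\begin{equation}\label{D01}
0\to D_1\to D_0\to \Gr^1_FH^{n-1}(L_x).
\end{equation}
We therefore regard $D_1\subseteq D_0$ as submodules of $D$. The singularity is $1$-rational if and only if it is rational and $D_0=0$. It is $1$-Du Bois if and only if it is rational and $D_1=0$ \cite[\S\S1,5]{FL2}. For rational $X$, $D_0$ is the dual of the space $K$ of \cite{FL}.

For $x\in Z$, let $\Theta_x\subseteq D$ be the annihilator of the image of $\TT^1_Y\to T^1_{Y,x}$. This map is dual to $H^{n-1}_x(\Omega^1_Y\otimes\omega_Y)\to H^{n-1}(Y;\Omega^1_Y\otimes\omega_Y)$. Hence
\begin{equation}\label{Theta}
\Theta_x=\text{the image of } H^{n-2}(Y-\{x\};\Omega^1_Y\otimes\omega_Y)\to D .
\end{equation}

Suppose that $\Def(Y)$ is smooth. The fibers of the Kuranishi family which are singular near $x$ are parametrized by an analytic subset of $\Def(Y)$. We say that $x$ \textsl{is smoothed} if this subset is proper. If every $x\in Z$ is smoothed, then $Y$ is smoothable.

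\begin{lemma}\label{sard}
If $\Def(Y)$ is smooth and $\Theta_x\cap S=0$, then $x$ is smoothed.
\end{lemma}
\begin{proof}
Near $x$ the Kuranishi family is given by $f_i(z)+g_i(z,s)=0$, with $g_i(z,0)=0$. By hypothesis, $s\mapsto(g_i(0,s))_i$ is a submersion. So the total space is smooth at $x$, and Sard's theorem applies.
\end{proof}

\section{Local deformation theory}\label{S2}

\subsection{The socle and the log canonical threshold}
Give the coordinates arbitrary positive integer weights $a_j$. Let $\wt g$ denote the least weight of a monomial in $g$, so that $d_i=\wt f_i$. We assume nothing about the initial forms $f_i^0$.

Let $\ell$ be a common multiple of the $a_j$, and let $\mathfrak a$ be the ideal generated by the $z_j^{\ell/a_j}$. Choose $\hX$ so that $\mathfrak a\cO_{\hX}=\cO_{\hX}(-\ell A)$, where $A$ is a $\mathbb Q$-divisor with support $E$. Then $-A$ is $\pi$-nef, and $\wt g\ge s$ implies $\operatorname{div}\pi^*g\ge sA$. For rational $s\ge 0$ put
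\[
J(s)=\pi_*\omega_{\hX}(-\lfloor sA\rfloor)\subseteq\omega_X,\qquad c=\min\{s\ge 0: J(s)\ne\omega_X\}.
\]
Thus $c=0$ if $X$ is not rational, and $c=\ell\cdot\lct(\mathfrak a)$ otherwise. If all weights are $1$, then $c=\lct(\m)$.

\begin{theorem}\label{local}
If $d_k\ge c$, then $\eta_k\in D_0$. If $d_k>c$, then $\eta_k\in D_1$. Moreover $c\le\max(N,0)$.
\end{theorem}
\begin{proof}
For $s\ge 0$ write $\mathcal F_s=\cO_{\hX}(\lfloor sA\rfloor)$, and consider the exact sequence
\[
H^{n-1}_E(\mathcal F_s)\to H^{n-1}(\hX;\mathcal F_s)\to H^{n-1}(U;\cO_U)=H^n_x(\cO_X)\to H^n_E(\mathcal F_s).
\]
The first term is dual to $R^1\pi_*\omega_{\hX}(-\lfloor sA\rfloor)$, which is zero by the relative Kawamata-Viehweg theorem. The last map is dual to the inclusion $J(s)\subseteq\omega_X$. So $H^{n-1}(\hX;\mathcal F_s)$ is the annihilator of $J(s)$ in $H^n_x(\cO_X)$. In particular it contains $\sigma$ when $s\ge c$.

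Choose a rational $\epsilon\in[0,1)$ with $d_k-\epsilon\ge c$, taking $\epsilon>0$ if $d_k>c$. Since $\wt(\partial f_k/\partial z_j)\ge d_k-a_j$, the partial derivatives of $f_k$ define a complex, in degrees $-1$ and $0$,
\[
\mathcal C=\Big\{\mathcal F_{d_k-\epsilon}\to\bigoplus_j\mathcal F_{a_j-\epsilon}\Big\}.
\]
As a section of $\Omega^1_{\hX}(\log E)$, the form $dz_j$ vanishes along $a_jA$. Hence $(h_j)\mapsto\sum h_j\,dz_j$ takes $\bigoplus_j\mathcal F_{a_j-\epsilon}$ to logarithmic forms vanishing along $\epsilon A$. Since $df_k=0$ on $\hX$, we get a morphism $\mathcal C\to\Omega^1_{\hX}(\log E)$. If $\epsilon>0$, it factors through $\Omega^1_{\hX}(\log E)(-E)$.

Now $\sigma\in H^{n-1}(\hX;\mathcal F_{d_k-\epsilon})$. Its image in $H^{n-1}(\hX;\mathcal F_{a_j-\epsilon})\subseteq H^n_x(\cO_X)$ is $(\partial f_k/\partial z_j)\sigma$. This is zero because $f_k$ has order at least $2$. Therefore $\sigma$ lifts to $\HH^{n-2}(\hX;\mathcal C)$. The lift maps to an element of $D_0$, and of $D_1$ if $\epsilon>0$. Over $U$, $\mathcal C$ is the subcomplex of the resolution \eqref{conormal} given by the $k$-th equation, so this element is $\pm\eta_k$.

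For the last statement we may assume that $X$ is rational. Take $0\le s<c$, so that $(X,\mathfrak a^{s/\ell})$ is klt. Let $H_i=\{f_i=0\}$ and fix a small $\delta>0$. Apply inversion of adjunction \cite[Theorem 5.50]{KM} along the chain
\[
X\subset H_1\cap\dots\cap H_{r-1}\subset\dots\subset H_1\subset\C^{n+r},
\]
lowering the coefficient of the new divisor from $1$ to $1-\delta$ after each step. Each member of the chain is normal near $x$, because it contains a normal Cartier divisor. We find that $(\C^{n+r},(1-\delta)\sum H_i,\mathfrak a^{s/\ell})$ is klt at the origin. The monomial valuation with weights $a_j$ then gives $\sum a_j-(1-\delta)\sum d_i-s>0$. Let $\delta\to0$ and $s\to c$.
\end{proof}

\begin{corollary}\label{socle}
\begin{enumerate}
\item[\rm(i)] If $\lct(\m)\le\ord X$, then $S\subseteq D_0$. If the inequality is strict, for instance if $X$ is not rational, then $S\subseteq D_1$. Also $\lct(\m)\le\max(n-r,0)$.
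\item[\rm(ii)] $X$ is $1$-irrational if and only if $D_0\ne0$, and is not $1$-Du Bois if and only if $D_1\neq0$.
\item[\rm(iii)] If $X$ is a hypersurface singularity, then $S\subseteq D_0$ when $\al\le2$, and $S\subseteq D_1$ when $\al<2$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take all weights equal to $1$. Then $d_i\ge\ord X\ge2$ and $N\le n-r$. Part (ii) follows from (i) and the characterizations in Section~\ref{S1}. In (iii), $S$ is a line, so it lies in every nonzero submodule of $D$.
\end{proof}

\subsection{Closed forms on a $1$-liminal singularity}
The next result explains why weighted homogeneous singularities are singled out in Theorem~\ref{hyp}.

\begin{proposition}\label{qh}
Let $X=\{f=0\}$ be an isolated hypersurface singularity with $\al=2$. If the natural map $\HH^{n-1}(U;\Omega^{\ge n-2}_U)\to H^{n-1}(U)$ is nonzero, then $X$ is weighted homogeneous.
\end{proposition}
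\begin{proof}
Let $B\subset\C^{n+1}$ be a Milnor ball and $B^*=B-\{0\}$. Then $H^q(B^*;\cO)=0$ for $0<q<n$. Together with the theorems of Hartogs and Poincar\'e, this gives $\HH^{n+1}(B^*;\Omega^{\ge n-1}_{B^*})=0$. Hence the residue map
\[
\HH^n(B^*;\Omega^{\ge n-1}_{B^*}(\log U))\to\HH^{n-1}(U;\Omega_U^{\ge n-2})
\]
is surjective. By hypothesis, some element of the source has a nonzero class $\gamma\in H^n(B-X)$.

The complex $\Omega^{\ge n-1}_{B^*}(\log U)$ is contained in
\[
\Omega^{n-1}_{B^*}(U)\to\Omega^n_{B^*}(2U)\to\Omega^{n+1}_{B^*}(3U),
\]
and $H^1(B^*;\Omega^{n-1}_{B^*}(U))=0$. So $\gamma$ is represented by a closed form $\varphi/f^2$, where $\varphi$ is a holomorphic $n$-form on $B$. Write $d\varphi=2h\,dz$, with $dz=dz_1\wedge\dots\wedge dz_{n+1}$. Closedness means that
\begin{equation}\label{closed}
df\wedge\varphi=hf\,dz .
\end{equation}
Thus $hf$ lies in the Jacobian ideal of $f$. If $h(0)\neq0$, then $X$ is weighted homogeneous by K.~Saito's theorem \cite{Sa}. It remains to show that $h(0)\ne0$.

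Let $F_t$ be the Milnor fiber. Since $H^{n-1}(F_t)=0$, the Wang sequence shows that $H^n(B-X)\to H^n(F_t)$ is injective. So there is a horizontal family of $n$-cycles $\delta_t$ in $F_t$ on which $\gamma$ takes a constant value $\kappa\ne0$. By \eqref{closed}, $\varphi/f^2$ restricts on $F_t$ to $t^{-1}h\,dz/df$. Therefore
\begin{equation}\label{period}
\int_{\delta_t}h\,dz/df=\kappa t .
\end{equation}

Let $H''$ be the Brieskorn lattice and $Q_f=H''/\partial_t^{-1}H''$ the Milnor algebra. Index their $V$-filtrations by spectral numbers \cite{SS}. Then $H''\subseteq V^{\al}$ and $\partial_t^{-1}H''\subseteq V^{\al+1}$, and the periods of an element of $V^{>\al}$ are $o(|t|^{\al-1})$. By \cite[\S4.11]{DS}, $\m Q_f=V^{>\al}Q_f$. If $h(0)=0$, it follows that the class of $h\,dz$ in $H''$ lies in $V^{>2}$. Its periods are then $o(|t|)$, contradicting \eqref{period}.
\end{proof}

\section{The case of a semi-weighted homogeneous singularity}\label{S3}

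In this section the $f_i^0$ define an isolated complete intersection singularity $X^0$, and $d=\max_i d_i$. The first result extends one inclusion of \cite[Corollary 3.6]{FL}.

\begin{proposition}\label{swh}
If $\wt g_i>d_i-N$ for all $i$, then $D_0$ annihilates the class of $(g_1,\dots,g_r)$ in $T^1_{X,x}$. If $N>0$, then $X$ is rational.
\end{proposition}
\begin{proof}
Keep the divisor $A$ of Section~\ref{S2}. Put $\mathcal G_t=\cO_{\hX}(-\lceil tA\rceil)$ and $s=1-N$. The Jacobian matrix defines a map
\[
\Phi\colon\bigoplus_j\mathcal G_{s+a_j}\to\bigoplus_i\mathcal G_{s+d_i},
\]
which is surjective over $U$. We claim that it is also surjective at each $p\in E$.

Near $p$ some coordinate, say $z_1$, has divisor $a_1A$. The ratios $z_j/z_1^{a_j/a_1}$ tend at $p$ to a nonzero point $q$ of $X^0$, defined up to the action of a root of unity. Since $X^0$ is smooth at $q$, some $r\times r$ minor of $(\partial f_i^0/\partial z_j)$ is nonzero there. Let $I$ be its set of columns and $\Delta$ the corresponding minor of $(\partial f_i/\partial z_j)$. Near $p$ we then have
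\[
\operatorname{div}\Delta=\Big(\sum_i d_i-\sum_{j\in I}a_j\Big)A .
\]
The claim follows by Cramer's rule.

We may take $\omega$ to be the Poincar\'e residue $\pm\Delta^{-1}\bigwedge_{j\notin I}dz_j$. As a logarithmic form, it vanishes along $NA$. If $N>0$, it is therefore holomorphic on $\hX$, and $X$ is rational. The same formula shows that, for a vector field $\theta\in\Ker\Phi$, the contraction of $\omega$ with $\theta$ is a logarithmic form vanishing along $(s+N)A=A$. So contraction maps $\Ker\Phi$ to $\Omega^{n-1}_{\hX}(\log E)(-E)$.

By hypothesis, $(g_i)$ is a section of $\bigoplus_i\mathcal G_{s+d_i}$. Its coboundary in $H^1(\hX;\Ker\Phi)$ restricts to its class in $H^1(U;T_U)$. Thus the corresponding element of $H^1(U;\Omega^{n-1}_U)$ comes from $H^1(\hX;\Omega^{n-1}_{\hX}(\log E)(-E))$. Its cup product with an element of $D_0$ comes from $H^{n-1}(\hX;\Omega^n_{\hX})$, which is zero by the Grauert-Riemenschneider theorem.
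\end{proof}

\begin{corollary}\label{swhcor}
$X$ is $1$-irrational if and only if $N\le d$. Let $S'$ be the span of the $\eta_k$ with $d_k=d$. Then $S'\subseteq D_0$ if $N\le d$, and $S'\subseteq D_1$ if $N<d$.
\end{corollary}
\begin{proof}
If $N>d$, then $D_0=0$ by Proposition~\ref{swh}. The rest is Theorem~\ref{local}.
\end{proof}

For these singularities it can suffice to move only the equations of largest weight.

\begin{lemma}\label{scale}
Suppose that $x\in Z$ is semi-weighted homogeneous, and that the $f_i^0$ with $d_i<d$ define an isolated singularity (or there are none). If $\Def(Y)$ is smooth and $\Theta_x\cap S'=0$, then $x$ is smoothed.
\end{lemma}
\begin{proof}
By Sard's theorem there are constants $b_k$, not all zero, such that the equations
\begin{equation}\label{limit}
f_i^0=0\quad(d_i<d),\qquad f_k^0+t'b_k=0\quad(d_k=d)
\end{equation}
define a smooth complete intersection for $t'=1$. By homogeneity the same holds for all $t'\neq0$. The hypotheses give a one-parameter deformation of $Y$ with local equations $f_i(z)+tg_i(z,t)=0$, where $g_k(0,0)=b_k$ whenever $d_k=d$.

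Suppose that there are singular points $z^{(\nu)}\to0$ of fibers over points $t_\nu\to0$, $t_\nu\ne0$. Let $\rho_\nu$ be the maximum of $|t_\nu|^{1/d}$ and the numbers $|z_j^{(\nu)}|^{1/a_j}$. After passing to a subsequence, $z_j^{(\nu)}/\rho_\nu^{a_j}\to z_j'$ and $t_\nu/\rho_\nu^d\to t'$, with $(z',t')\ne0$. Rescale the coordinates in this way and divide the $i$-th equation by $\rho_\nu^{d_i}$. The equations then converge, with their derivatives, to \eqref{limit}. So $z'$ is a singular point of \eqref{limit}. This forces $t'=0$, and hence $z'\ne0$, which is impossible since $X^0$ has an isolated singularity.
\end{proof}

\section{Generalized Fano varieties}\label{S4}

The global input in the Fano case is the following. The vanishing of $\TT^2_Y$ is due to Tenie \cite{T}, and the second statement is a dual form of the surjectivity used in \cite{FL} and \cite{T}. We include the short proof.

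\begin{proposition}\label{fano}
If $Y$ is Fano, then $\TT^2_Y=0$, and $\Theta_x\cap D_0=0$ for every $x\in Z$.
\end{proposition}
\begin{proof}
Put $\mathcal E=\Omega^1_{\hY}(\log E)\otimes\pi^*\omega_Y$. By \eqref{van}, $H^{n-2}(\hY;\mathcal E)=0$. The dual of $\TT^2_Y$ is $H^{n-2}(Y;\Omega^1_Y\otimes\omega_Y)$. Restriction to $V$ is injective on this group, because $\Omega^1_Y$ has depth at least $n-1$. But the restriction map factors through $H^{n-2}(\hY;\mathcal E)$. So $\TT^2_Y=0$.

Let $\eta\in\Theta_x\cap D_0$, and let $E_x=\pi^{-1}(x)$. By \eqref{Theta} and pullback, $\eta$ extends to $H^{n-2}(\hY-E_x;\mathcal E)$. It also extends to $H^{n-2}(\hX;\mathcal E)$. By the Mayer-Vietoris sequence it comes from $H^{n-2}(\hY;\mathcal E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the Fano case]
By Proposition~\ref{fano}, $\Def(Y)$ is smooth. At a point of type (a) or (b), $S\subseteq D_0$ by Corollary~\ref{socle}, so the point is smoothed by Lemma~\ref{sard}. At a point of type (c), use Corollary~\ref{swhcor} and Lemma~\ref{scale} instead.
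\end{proof}

\section{The Calabi-Yau case}\label{S5}

Let $Y$ be Calabi-Yau. The next lemma and theorem follow Friedman's argument \cite[\S\S2--3]{F25}, rearranged so that the Du Bois hypothesis is not used.

\begin{lemma}\label{lift}
The pullback
\[
\rho\colon H^{n-2}(Y;\Omega^1_Y)\to H^{n-2}(\hY;\Omega^1_{\hY}(\log E)(-E))=\Gr^1_FH^{n-1}(Y,Z)
\]
is an isomorphism. For every deformation $\cY$ of $Y$ over an Artin local $\C$-algebra $R$, the restriction $H^{n-2}(\cY;\Omega^1_{\cY/R})\to H^{n-2}(Y;\Omega^1_Y)$ is surjective.
\end{lemma}
\begin{proof}
As in Proposition~\ref{fano}, restriction to $V$ is injective and factors through $\rho$. So $\rho$ is injective.

By Serre duality $H^{n-1}(Y;\cO_Y)=0$, and hence $H^{n-1}(\cY;\cO_{\cY})=0$. Let $\mathcal C_{\cY}$ be the complex $\cO_{\cY}\to\Omega^1_{\cY/R}$ in degrees $0$ and $1$. It follows that
\[
H^{n-2}(\cY;\Omega^1_{\cY/R})\to\HH^{n-1}(\cY;\mathcal C_{\cY})
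\]
is surjective. Given $b\in\Gr^1_FH^{n-1}(Y,Z)$, choose a representative $\gamma\in F^1H^{n-1}(Y,Z)$. The inclusion of the constants in $\mathcal C_{\cY}$ sends $\gamma$ to the image of some $\tilde a\in H^{n-2}(\cY;\Omega^1_{\cY/R})$. Let $a$ be the restriction of $\tilde a$ to $Y$. We show that $\rho(a)=b$, which proves both assertions.

Since $n\ge3$, replacing $\cO_Y$ by the ideal $I_Z$ does not change $\HH^{n-1}(Y;\mathcal C_Y)$. So $a$ and $\gamma$ have the same image in $\HH^{n-1}(Y;I_Z\to\Omega^1_Y)$. Pulling back, $\rho(a)$ and $\gamma$ have the same image in
\[
\HH^{n-1}\big(\hY;\cO_{\hY}(-E)\to\Omega^1_{\hY}(\log E)(-E)\big)=H^{n-1}(Y,Z)/F^2 .
\]
As $\Gr^1_F$ injects into this quotient, $\rho(a)=b$.
\end{proof}

\begin{theorem}\label{unob}
$\Def(Y)$ is smooth.
\end{theorem}
\begin{proof}
Let $\cY_k$ be a deformation of $Y$ over $\C[t]/(t^{k+1})$, with reduction $\cY_{k-1}$ modulo $t^k$. Write $\Omega_k$ and $\Omega_{k-1}$ for the sheaves of relative differentials. They are flat over the base, since $Y$ is reduced and lci. The relative dualizing sheaves are trivial, since $H^1(Y;\cO_Y)=0$. There is an exact sequence
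\[
\Ext^1(\Omega_k,\cO_{\cY_k})\to\Ext^1(\Omega_{k-1},\cO_{\cY_{k-1}})\to\Ext^2(\Omega^1_Y,\cO_Y)\xrightarrow{t^k}\Ext^2(\Omega_k,\cO_{\cY_k}).
\]
The last map is Serre dual to the surjection of Lemma~\ref{lift}, so it is injective. Hence the first map is surjective. This is the $T^1$ lifting property, which implies smoothness \cite{Ka}, \cite{Ran}, \cite[\S3]{F25}.
\end{proof}

\begin{theorem}\label{cy}
Let $x\in Z$.
\begin{enumerate}
\item[\rm(i)] $\Theta_x\cap D_1=0$.
\item[\rm(ii)] If $(\mathrm{T}_x)$ holds, then $\Theta_x\cap D_0=0$. The converse holds if $Z=\{x\}$.
\item[\rm(iii)] If $x$ is a hypersurface singularity with $\al=2$ which is not weighted homogeneous, then $(\mathrm{T}_x)$ holds.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\eta\in\Theta_x\cap D_1$. By \eqref{Theta} and the Mayer-Vietoris sequence, $\eta$ is the restriction of a class in $H^{n-2}(\hY;\Omega^1_{\hY}(\log E)(-E))$. By Lemma~\ref{lift}, this class comes from $H^{n-2}(Y;\Omega^1_Y)$. So $\eta$ comes from $H^{n-2}(X;\Omega^1_X)$, which is zero since $X$ is Stein.

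(ii) Regard $H^{n-1}(L_x)$ as a summand of $H^{n-1}(L)$, and let $G_x$ be its intersection with the image of $H^{n-1}(V)$. By the weight bounds of Section~\ref{S1}, $G_x$ is a pure Hodge structure of weight $n-1$. It is the annihilator of the image of $H^n(V)\to H^n(L_x)$. Therefore
\begin{equation}\label{G}
(\mathrm{T}_x)\iff\Gr^1_FG_x=0 .
\end{equation}

Let $\eta\in\Theta_x\cap D_0$. Gluing as before gives a class
\[
\tilde\eta\in H^{n-2}(\hY;\Omega^1_{\hY}(\log E))=\Gr^1_FH^{n-1}(V)
\]
which restricts to $\eta$. Near a singular point $y\ne x$, $\tilde\eta$ is pulled back from the cohomology of $\Omega^1_Y$ on a Stein neighborhood of $y$, so it is zero there. By strictness, the image of $\eta$ in $\Gr^1_FH^{n-1}(L_x)$ lies in $\Gr^1_FG_x$. If $(\mathrm{T}_x)$ holds, then $\eta\in D_1$ by \eqref{D01}, and $\eta=0$ by (i).

Conversely, suppose that $Z=\{x\}$. By \eqref{Theta}, every class in $H^{n-2}(\hY;\Omega^1_{\hY}(\log E))$ restricts to an element of $\Theta_x\cap D_0$. If this space is zero, then so is $\Gr^1_FG_x$.

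(iii) Suppose that $(\mathrm{T}_x)$ fails. By \eqref{G} and the Hodge symmetry of $G_x$, we have $F^{n-2}G_x\ne0$. By strictness, some class in
\[
F^{n-2}H^{n-1}(V)=\HH^{n-1}(\hY;\Omega^{\ge n-2}_{\hY}(\log E))
\]
has nonzero image in $H^{n-1}(U)$. This image comes from $\HH^{n-1}(U;\Omega_U^{\ge n-2})$. So $x$ is weighted homogeneous by Proposition~\ref{qh}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} in the Calabi-Yau case]
By Theorem~\ref{unob}, $\Def(Y)$ is smooth. Fix $x\in Z$. Let $S_x=S$ in cases (a) and (b), and $S_x=S'$ in case (c).

If the relevant inequality is strict, then $S_x\subseteq D_1$ by Corollaries~\ref{socle} and \ref{swhcor}. Otherwise $S_x\subseteq D_0$, and $(\mathrm{T}_x)$ holds, either by hypothesis or by Theorem~\ref{cy}(iii). In both situations Theorem~\ref{cy} gives $\Theta_x\cap S_x=0$. Hence $x$ is smoothed, by Lemma~\ref{sard} or Lemma~\ref{scale}.
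\end{proof}

\begin{proof}[Proof of Corollary~\ref{low}]
(i) If $r\ge n-2$, then $\lct(\m)\le2\le\ord X$ by Corollary~\ref{socle}, so (b) holds. For $n\le4$, every other point is a hypersurface singularity, so (a) holds.

(ii) If $r\ge2$, then $\lct(\m)\le1<\ord X$. If $r=1$, then $\al\le2$, with equality only for ordinary double points \cite[Theorem 2.2]{NS}. At such a point $H^3(L_x)$ is a line of type $(2,2)$. So $(\mathrm{T}_x)$ says that $H_3(L_x)\to H_3(V)$ is nonzero. This proves sufficiency.

Necessity is the classical period argument (cf.\ \cite{N02}). Let $Y_t$ be a smoothing, with a holomorphic family of nowhere vanishing $3$-forms $\omega_t$. Near $x$, $Y_t$ is given by $\sum z_j^2=\tau(t)$, with $\tau(t)\neq 0$ for $t\ne0$. The period of $\omega_t$ over the vanishing sphere is asymptotic to a nonzero multiple of $\tau(t)$, so this sphere is nonzero in $H_3(Y_t)$. It is homologous to a generator of $H_3(L_x)$. Moreover $V$ retracts onto the complement of small neighborhoods of $Z$, which embeds in $Y_t$. So the generator is nonzero in $H_3(V)$.
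\end{proof}

\section{Examples}\label{S6}

All our examples rest on base points of linear systems on a weighted hypersurface. That such base points can force every member of a linear system to be singular was observed in \cite[2.12]{HV}, \cite{PST} and \cite{HS}.

Let $2\le p<q$ be coprime and $m\ge3$. In $\PP(1^m,p,q)$, with coordinates $z_1,\dots,z_m,u,v$, let
\[
P=\Big\{u^q+v^p+\sum_i z_i^{pq}=0\Big\}.
\]
This is a smooth $m$-fold, contained in the smooth locus of $\PP(1^m,p,q)$, and
\[
\omega_P=\cO_P(pq-p-q-m).
\]
The $z_i$ have a single common zero $o$ on $P$, and in the chart $u=1$ they are local coordinates there. The sections of $\cO_P(j)$ are given by polynomials, and $H^i(P;\cO_P(j))=0$ for $0<i<m$.

Let $M$ be either $P$, with $m\ge4$, or $\PP^m\times P$. Let $W=\{f=0\}\subset M$ be an ample hypersurface. Let $Y$ be either $W$ or a double cover $w^2=F$ of $W$, where $w$ takes values in an ample line bundle $\cL=\cO(j)$ or $\cO(i,j)$. Assume that $Y$ has isolated singularities.

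\begin{lemma}\label{complete}
We have $H^1(Y;\cO_Y)=0$. Every small deformation of $Y$ is obtained by perturbing its two or three equations among polynomials of the same (bi)degrees.
\end{lemma}
\begin{proof}
The bundles $\cO(j)$, respectively $\cO(i,j)$, on $M$ have no $H^1$ and no $H^2$. So on $W$ they have no $H^1$, and their sections are polynomials. The same holds on a double cover, whose structure sheaf pushes forward to $\cO_W\oplus\cL^{-1}$. Kodaira vanishing on $M$, which has dimension at least $4$, gives $H^2(W;\cO_W)=H^2(W;\cL^{-1})=0$. Thus $H^2(Y;\cO_Y)=0$.

Let $\mathbb A$ be the smooth locus of $\PP(1^m,p,q)$ or of $\PP^m\times\PP(1^m,p,q)$. In the case of a double cover, replace it by the total space of $\cL$ over this locus. Then $Y$ is a complete intersection in $\mathbb A$. The Euler sequence and the vanishing above give $H^1(Y;T_{\mathbb A}|Y)=0$. So $H^0(Y;N_{Y/\mathbb A})\to\TT^1_Y$ is surjective. The family of perturbed equations therefore has a smooth base and a surjective Kodaira-Spencer map, and so it is complete.
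\end{proof}

\begin{example}[Proof of Theorem~\ref{sharp}(i)]\label{ex1}
Take $p\ge3$, $q=p+1$ and $e=p^2-2p-1$. Let $Y\subset P$ be defined by a general form $f(z)$ of degree $e$. By Bertini's theorem $Y$ is smooth away from $o$. At $o$ it is the cone over a smooth hypersurface of degree $e$, so $\al=m/e$. Also $\omega_Y=\cO_Y(2e+p-m)$. Thus $Y$ is Calabi-Yau for $m=2e+p$ and Fano for $m=2e+p+1$. In both cases
\[
2<\al\le 2+\frac{p+1}{p^2-2p-1},
\]
and the right side tends to $2$ as $p\to\infty$.

The semigroup generated by $p$ and $p+1$ is the union of the intervals of integers $[jp,j(p+1)]$, $j\ge 0$. It contains neither $e-1$ nor $e$, since $(p-3)(p+1)=e-2$ and $(p-2)p=e+1$. So every polynomial of degree $e$ in $z,u,v$ lies in $(z_1,\dots,z_m)^2$. Every perturbation of $P$ has a point with $z=0$. By Lemma~\ref{complete}, every small deformation of $Y$ is singular there.
\end{example}

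\begin{example}[Proof of Theorem~\ref{sharp}(iv)]
Take $(p,q)=(2,5)$ and $m=6$, and let $Y\subset P$ be defined by a general cubic form in $z$. This is a Calabi-Yau fivefold with one singular point $o$, where $\al=2$. A polynomial of degree $3$ has the form $f_3(z)+uf_1(z)$, so it vanishes where $z=0$. By Lemma~\ref{complete}, $\eta_1\in\Theta_o$. Since $\eta_1\in D_0$, Theorem~\ref{cy}(ii) shows that $(\mathrm{T}_o)$ fails. But a general member of $|\cO_P(3)|$ is smooth at the only base point $o$, hence everywhere. So $Y$ is smoothable.
\end{example}

Parts (ii) and (iii) of Theorem~\ref{sharp} follow from the next two examples.

\begin{example}[Calabi-Yau, $n\ge 9$; Fano, $n\geq10$]
Take $(p,q)=(3,4)$, $m=n+1$ and $k\ge3$. Let $W\subset P$ be defined by a general quadratic form $f(z)$. Let $Y$ be the double cover $w^2=F(z)$, with $F$ a general form of degree $2k$. Then $\omega_Y=\cO_Y(k+6-n)$. By Bertini's theorem, the only singular point of $Y$ lies over $o$. It is weighted homogeneous, with
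\[
d_1=2,\qquad d_2=2k,\qquad N=n-1-k.
\]
If $k=n-6$, then $Y$ is Calabi-Yau and $N=5<d_2$. If $k=n-7$, then $Y$ is Fano and $N=6\le d_2$. By Proposition~\ref{swh} and Corollary~\ref{swhcor}, the singular point is rational and $1$-irrational, and in the first case it is not $1$-Du Bois.

The variables $u,v,w$ have degree at least $3$, so every perturbation of $f$ is a quadratic form in $z$. On $z=0$ the other two equations have an isolated solution in $\mathbb A$, and this persists under perturbation. The perturbed $f$ vanishes to order two there. By Lemma~\ref{complete}, $Y$ is not smoothable.
\end{example}

\begin{example}[Calabi-Yau, $n=5,7$; Fano, $n=9$]
Take $(p,q)=(2,3)$ and $M=\PP^m\times P$, with coordinates $y_0,\dots,y_m$ on $\PP^m$. Let
\[
W=\{y_1z_1+\dots+y_mz_m=0\}.
\]
It has dimension $n=2m-1$, and its only singular point is $o'=((1:0:\dots:0),o)$. Fix $a\ge2$ and $b\ge1$. Let $F$ be a general element of
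\[
u^b\,\C[y_1,\dots,y_m]_{2a}\ +\ \C[y_0,\dots,y_m]_{2a}\otimes\C[z]_{2b},
\]
and let $Y$ be the double cover $w^2=F$ of $W$. Then $\omega_Y=\cO_Y(a-m,\,b-m+2)$. The only base point of this linear system is $o'$, so $Y$ has a single singular point $x$.

In the chart $y_0=u=1$, give $y_i$, $z_i$, $w$ the weights $b$, $a$, $ab$. The initial forms of the local equations are
\[
\sum_i y_iz_i,\qquad w^2-g(y)-h(z),
\]
where $g$ and $h$ are general forms of degrees $2a$ and $2b$. By Bertini's theorem they define an isolated singularity. So $x$ is semi-weighted homogeneous, with $d_1=a+b$, $d_2=2ab$ and $N=(m-1)(a+b)-ab$. We use the following values.
\[
\begin{array}{c|c|c|c|c|c}
n&(m,a,b)&\omega_Y&d_1&d_2&N\\ \hline
5&(3,3,1)&\cO_Y&4&6&5\\
7&(4,4,2)&\cO_Y&6&16&10\\
9&(5,4,2)&\cO_Y(-1,-1)&6&16&16
\end{array}
\]
By Proposition~\ref{swh} and Corollary~\ref{swhcor}, $x$ is rational and $1$-irrational in all three cases. In the first two it is not $1$-Du Bois.

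Since $a\ge2$, the variable $w$ does not occur in bidegree $(1,1)$. So every perturbation of the equation of $W$ has the form $\sum_i\lambda_i(y)z_i$, with $\lambda_i$ a linear form close to $y_i$. It vanishes to order two along $\{\lambda=z=0\}$. On this locus the other two equations still have a solution near $x$. By Lemma~\ref{complete}, $Y$ is not smoothable.

It remains to check $(\mathrm{T}_x)$ for $n=5$. By Proposition~\ref{swh}, $D_0$ annihilates $(g_1,g_2)$ whenever $g_1$ is arbitrary and $\wt g_2\ge2$. Modulo such classes, $T^1_{Y,x}$ is spanned by $(0,1)$ and the $(0,y_i)$. These come from the global perturbations of $F$ by $uy_0^6$ and $uy_0^5y_i$. Hence $\Theta_x\cap D_0=0$, and $(\mathrm{T}_x)$ holds by Theorem~\ref{cy}(ii).
\end{example}

\end{document}
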